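\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bba}{\mathbf{a}}
\newcommand{\bbc}{\mathbf{c}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\bbu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\mathrm{PF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\qi}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spn}{span}

\title{Toric $h$-Polynomials of Parking Function Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
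Liu and Thawinrak described the normal fan of every parking function polytope and computed the $h$-polynomials of the simple ones. We remove the simplicity hypothesis. We give an explicit subtraction-free formula for the toric $h$-polynomial of an arbitrary parking function polytope, and hence for the intersection cohomology Betti numbers of its toric variety. The formula keeps track of the action of the symmetric group and is Schur positive term by term. Its proof rests on a family of transfer matrices, which also determine the toric $g$-polynomial of every cone of the normal fan. The same method gives the toric $h$-polynomial of every type $A$ weight polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bbu=(u_1,\dots,u_n)$ be a nonzero real vector with $0\le u_1\le\dots\le u_n$. A point of $\R^n_{\ge0}$ is a \emph{$\bbu$-parking function} if its $i$th smallest coordinate is at most $u_i$ for every $i$. The convex hull of these points is the \emph{parking function polytope} $\pf(\bbu)$. The \emph{multiplicity vector} $\bbm=(m_0,m_1,\dots,m_\ell)$ of $\bbu$ lists the number $m_0$ of zeros, followed by the multiplicities of the positive values in increasing order.

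The faces of the classical polytope $\pf(0,1,\dots,n-1)$ were counted by Amanbayeva and Wang \cite{AW}. Larger families were studied in \cite{HLV,Bayer}, and $h$-polynomials of partial permutohedra were computed in \cite{Behrend}. Liu and Thawinrak \cite{LT} determined the normal fan of $\pf(\bbu)$ for all $\bbu$. They showed that $\pf(\bbu)$ is simple exactly when $\bbm=(0,n)$, or $\bbm=(n-1,1)$, or $\ell\ge2$ and $m_1=\dots=m_{\ell-1}=1$, and they found the $h$-polynomial in these cases \cite[Corollary 5.26, Theorem 6.6]{LT}. For $n\ge2$ this covers $\binom n2+2$ of the $2^n-1$ multiplicity vectors. Later work, such as \cite{HLTV,LZ}, has concentrated on Ehrhart theory.

For a polytope $Q$ that is not simple, the role of the $h$-polynomial is played by Stanley's \emph{toric $h$-polynomial} $h_Q(t)$ of the normal fan \cite{Stanley}. It equals the usual $h$-polynomial when $Q$ is simple. When the fan is rational, its coefficients are the even intersection cohomology Betti numbers of the toric variety \cite{Stanley,Fieseler}. It is defined by a recursion over all cones, and it can be expressed through the flag vector \cite{BE}, but explicit evaluations are scarce. The closest ones we know of are Gessel's formula for the $g$-polynomial of a cube \cite[Proposition 2.6]{Stanley} and the formula for hypersimplices due to Joji\'c \cite{Jojic}, reproved by Wang and Yu \cite{WY}.

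\medskip\noindent\textbf{Main contributions.}
We compute $h_{\pf(\bbu)}(t)$ for every $\bbu$. In fact we compute its $\fS_n$-equivariant refinement in the sense of Stapledon \cite{Stapledon}, which is a polynomial whose coefficients are class functions. Put $t=v^2$, and let $\eta_Q$ be the Frobenius characteristic of $v^{-\dim Q}$ times this refinement. Thus $\eta_Q\in\Lambda[v^{\pm1}]$, where $\Lambda$ is the ring of symmetric functions. One recovers $h_Q(t)$ from $v^{\dim Q}\eta_Q$ by replacing each Schur function $s_\lambda$ with the number of standard Young tableaux of shape $\lambda$.

We write $s_k$ for $s_{(k)}$, with $s_0=1$ and $s_k=0$ for $k<0$, and we set
\[
\delta=v-v^{-1},\qquad \qi d=\frac{v^d-v^{-d}}{\delta},\qquad \qi d_+=\qi{\max(d,0)}.
\]
For $c\ge1$, let $\Phi_c$ be the linear map on $\Lambda$ that sends $s_\alpha$ to $s_{(\alpha_1+2,\dots,\alpha_c+2)}$ if $\alpha$ has at most $c$ parts, and to $0$ otherwise.

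\begin{defn}\label{def:T}
For $k\ge1$, let $T_k$ be the matrix with rows and columns indexed by the positive integers and with entries
\[
T_k(j,i)=\begin{cases}\Phi_c(s_{j-1}s_{i-1})&\text{if $k=i+j+2c-2$ for an integer $c\ge1$,}\\0&\text{otherwise.}\end{cases}
\]
It has finitely many nonzero entries. Let $T_0$ be the identity matrix. For $j,k,l\ge1$ put
\[
\Theta_j(k,l)=\sum_{\substack{d\ge1,\ e\ge0\\ d+2e=k+l-j}}\qi d\Big(\Phi_{e+1-b}\big(s_{j-1}s_{(b+d-1,b)}\big)+\sum_{x=b+1}^{l-1}T_{k+l-x}(j,x+d)\,s_x\Big),
\]
where $b=\max(0,\min(l-d,e))$.
\end{defn}

The \emph{walls} of $\bbu$ are the numbers $m_0+\dots+m_i$ for $0\le i<\ell$. For $0\le p\le q\le n$, the walls strictly between $p$ and $q$ cut $q-p$ into a composition $\bba(p,q)=(a_1,\dots,a_r)$, which is empty if $p=q$. Define
\begin{equation}\label{eq:L}
L_j(p,q)=\sum_{k=1}^{r-1}\ \sum_{i\ge1}(T_{a_1}\cdots T_{a_{k-1}})(j,i)\ \Theta_i(a_k,\ a_{k+1}+\dots+a_r).
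\end{equation}
In particular, $L_j(p,q)=0$ if no wall lies strictly between $p$ and $q$. Finally, for $0\le w\le q$, let
\[
I(w,q)=\sum_{i=0}^{\min(w,\,q-w-1)}s_is_{q-i}\qi{q+1-2i}+\sum_{i=w+1}^{\lfloor q/2\rfloor}s_{(q-i,i)}\qi{q+1-2i}.
\]

\begin{thm}\label{thm:main}
For every $\bbu$ we have
\[
\eta_{\pf(\bbu)}=\sum_{m_0<q_1<\dots<q_r=n}\Big(I(m_0,q_1)+s_{m_0}L_{m_0+1}(m_0,q_1)\Big)\,L_1(q_1,q_2)\cdots L_1(q_{r-1},q_r),
\]
where the sum runs over all such chains with $r\ge1$.
\end{thm}

No subtraction occurs here: every factor is a Schur positive combination of the $\qi d$ with $d\ge1$. For simple polytopes the transfer matrices drop out (Corollary~\ref{cor:simple}).

\begin{ex}
Let $\bbu=(0,1,1,1,2)$, which gives a non-simple polytope. The walls are $1$ and $4$. We have $L_2(1,5)=s_4\qi2$, $L_1(2,5)=s_3\qi2$ and $L_1(3,5)=s_2$. Only the chains $(5)$, $(2,5)$ and $(3,5)$ contribute, and
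\begin{align*}
\eta_{\pf(\bbu)}={}&\big(s_5\qi6+s_1s_4\qi4+s_{(3,2)}\qi2+s_1s_4\qi2\big)\\
&+s_2\qi3\cdot s_3\qi2+\big(s_3\qi4+s_1s_2\qi2\big)s_2 .
\end{align*}
Hence $h_{\pf(\bbu)}(t)=1+26t+76t^2+76t^3+26t^4+t^5$.
\end{ex}

We prove two companion results. Theorem~\ref{thm:local} is a subtraction-free recursion for the toric $g$-polynomial of the order cone of any ordinal sum of antichains. This includes every cone of the normal fan of $\pf(\bbu)$, as well as Gessel's case. Theorem~\ref{thm:perm} is the analogue of Theorem~\ref{thm:main} for the convex hull of an arbitrary $\fS_n$-orbit. Its two extreme cases are the hypersimplices \cite{Jojic,WY} and the regular permutohedron, whose character was found by Procesi \cite{Procesi}; see also \cite{Stembridge}.

\subsection*{Paper organization}
Section~\ref{sec:prelim} recalls toric polynomials and the normal fan of $\pf(\bbu)$. Section~\ref{sec:transfer} proves the identities satisfied by the matrices $T_k$. We compute the $g$-polynomials in Section~\ref{sec:local}, and we sum them over the fan in Section~\ref{sec:global}. Section~\ref{sec:perm} treats weight polytopes.

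\section{Preliminaries}\label{sec:prelim}

\subsection{Toric polynomials}
Let $\gamma$ be a linear map of finite order on a real vector space $V$. For a subquotient $U$ of $V$ on which $\gamma$ acts, put $\chi_U(\gamma)=v^{-\dim U}\det(v^2-\gamma|_U)$. A bar denotes the involution $v\mapsto v^{-1}$.

To each pointed polyhedral cone $\sigma$ preserved by $\gamma$ one attaches a polynomial $g_\sigma(\gamma;t)$. We use the normalization $\tilde g_\sigma(\gamma)=v^{-\dim\sigma}g_\sigma(\gamma;v^2)$. These polynomials are characterized by three conditions: $\tilde g_{\{0\}}=1$; only negative powers of $v$ occur in $\tilde g_\sigma$ when $\sigma\ne\{0\}$; and
\begin{equation}\label{eq:rec}
\ov{\tilde g_\sigma(\gamma)}=\sum_{\tau}\chi_{\spn\sigma/\spn\tau}(\gamma)\,\tilde g_\tau(\gamma),
\end{equation}
where $\tau$ runs over the faces of $\sigma$ preserved by $\gamma$. Existence is proved in \cite[Section 2]{Stapledon}, and $\gamma=1$ gives Stanley's $g$-polynomial. Uniqueness holds because a polynomial $f$ in $v^{-1}$ without constant term is determined by $\ov f-f$.

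If $\Sigma$ is the normal fan of $Q$ in a space $V$ of dimension $\dim Q$, the equivariant toric $h$-polynomial is defined by
\begin{equation}\label{eq:h}
v^{-\dim Q}h_Q(\gamma;v^2)=\sum_{\tau\in\Sigma,\ \gamma\tau=\tau}\chi_{V/\spn\tau}(\gamma)\,\tilde g_\tau(\gamma).
\end{equation}
We have $h_Q(t)=h_Q(1;t)$. If $Q$ is simple, this is $\sum_F(t-1)^{\dim F}$, summed over the nonempty faces of $Q$, which is the $h$-polynomial used in \cite{LT}. Stapledon describes an interpretation of $h_Q(\gamma;t)$ as a trace on intersection cohomology and leaves its proof open. We neither use nor prove that interpretation.

By uniqueness, $\tilde g$ is multiplicative on products of $\gamma$-stable cones. If $\gamma$ permutes the coordinates of $\R^j$, then a cycle of length $c$ contributes the factor $v^c-v^{-c}$ to $\chi_{\R^j}(\gamma)$. Therefore
\begin{equation}\label{eq:orthant}
\sum_{\emptyset\ne J\subseteq[j],\ \gamma J=J}\chi_{\R^J}(\gamma)\,v^{-(j-|J|)}=v^j-v^{-j}=\delta\qi j .
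\end{equation}
It follows by induction that an orthant of dimension $j$ has $\tilde g=v^{-j}$ for every such $\gamma$.

\subsection{Symmetric functions}
We follow \cite{Macdonald} and allow complex coefficients. Write $[f]_k$ for the component of degree $k$ of a series $f$ of symmetric functions. Let
\[
H(z)=\sum_{k\ge0}s_kz^k,\qquad \kappa=H(v)/H(v^{-1}),\qquad \kappa_k=[\kappa]_k .
\]
Then $\kappa\ov\kappa=1$. Expanding $\kappa$ in power sums shows that $\kappa_k$ is the Frobenius characteristic of $\chi_{\R^k}$. Also $\chi_{\R^k/\R\one}=\chi_{\R^k}/\delta$ for $k\ge1$.

For a class function on a Young subgroup, $\ch$ denotes the Frobenius characteristic of the class function induced to the full symmetric group. In \eqref{eq:rec} and \eqref{eq:h}, each orbit of cones contributes a class function induced from a stabilizer. In our cases the stabilizer is a Young subgroup and the class function is an outer product. The contribution of the orbit to $\ch$ is then the product of the characteristics of the factors.

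\subsection{Layered cones and the normal fan}
Let $(N_1,\dots,N_r)$ be an ordered partition of a finite set $N$, with $r\ge2$ or $|N|=1$. Its \emph{layered cone} is
\[
\{\bbc\in\R^N/\R\one\ :\ c_x\le c_y\text{ whenever }x\in N_i,\ y\in N_{i+1}\}.
\]
The $N_i$ are its \emph{layers}, and $(|N_1|,\dots,|N_r|)$ is its \emph{type}. This is a pointed cone of dimension $|N|-1$. The types $(j,1)$ and $(1,j)$ give orthants. If a layer $N_i$ with $1<i<r$ is a singleton, the cone is the product of the cones of $(N_1,\dots,N_i)$ and $(N_i,\dots,N_r)$.

A \emph{tie} of a point $\bbc$ of the cone is a level set of $\bbc$ that meets at least two layers. The ties determine, and are determined by, the defining inequalities that are tight at $\bbc$. So they index the smallest face containing $\bbc$. If the elements of $N$ are listed layer by layer, in increasing order of $\bbc$, then the ties occupy disjoint intervals of positions, each crossing a boundary between layers. Every such pattern of intervals occurs. The face is again a layered cone: contract each tie to one element, make that element a layer of its own, and discard empty layers. The span of the cone modulo the span of the face is the direct sum of the spaces $\R^S/\R\one$ over the ties $S$. These are special cases of the description of faces of preorder cones in \cite{PRW,LT}.

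Identify $\R^n$ with $\R^{[0,n]}/\R\one$ by setting $c_0=0$. In this language, the main theorem of Liu and Thawinrak reads as follows.

\begin{thm}[{\cite[Theorem 5.16]{LT}}]\label{thm:LT}
The maximal cones of the normal fan of $\pf(\bbu)$ are the layered cones of the following ordered partitions of $[0,n]$.
\begin{enumerate}[label=(\roman*)]
\item The first layer consists of $0$ and $m_0$ further elements, and the remaining layers have sizes $\bba(m_0,n)$.
\item For some $q$ with $m_0<q\le n$, the first layer has $q$ elements, the second layer is $\{0\}$, and the remaining layers have sizes $\bba(q,n)$.
\end{enumerate}
\end{thm}

\section{Transfer matrices}\label{sec:transfer}

All the identities that we need come from the following consequence of the Pieri rule.

\begin{lem}\label{lem:pieri}
Fix $j,d\ge1$. Put $R_c(x)=\Phi_c(s_{j-1}s_{(x+d-1,x)})$ for $x\ge0$, and $R_c(-1)=0$. For $c\ge1$ and $x\ge0$,
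\begin{equation}\label{eq:pieri}
\Phi_c(s_{j-1}s_{x+d-1})\,s_x-\Phi_c(s_{j-1}s_{x-1})\,s_{x+d}=R_c(x)-R_{c+1}(x-1).
\end{equation}
\end{lem}

\begin{proof}
The case $x=0$ is immediate, so let $x\ge1$. Define $\Phi'_c$ like $\Phi_c$, but with one more row of length $1$ appended to each resulting shape. If $f$ is a combination of Schur functions with at most $c$ rows, then
\[
\Phi_c(f)\,s_y=\Phi_c(fs_y)+\Phi'_c(fs_{y-1})+\Phi_{c+1}(fs_{y-2}).
\]
Indeed, the three terms collect the shapes in the Pieri rule whose row $c+1$ has length $0$, $1$, or at least $2$.

For $c\ge2$ this applies to both products on the left of \eqref{eq:pieri}. The two $\Phi'_c$ terms cancel. The other terms give the right side, because
\begin{align*}
s_{x+d-1}s_x-s_{x-1}s_{x+d}&=s_{(x+d-1,x)},\\
s_{x+d-1}s_{x-2}-s_{x-1}s_{x+d-2}&=-s_{(x+d-2,x-1)}.
\end{align*}

For $c=1$, the left side of \eqref{eq:pieri} is
\[
s_{j+x+d}s_x-s_{j+x}s_{x+d}=-\sum_{y=x+1}^{x+\min(j,d)}s_{(j+d+2x-y,\,y)}.
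\]
Here $R_1(x)=0$. The shapes with at most two rows in $s_{j-1}s_{(x+d-2,x-1)}$ have second row of length $x-1,\dots,x-2+\min(j,d)$, each occurring once. So the last sum is $R_2(x-1)$.
\end{proof}

\begin{lem}\label{lem:sums}
Let $j\ge1$.
\begin{enumerate}[label=(\alph*)]
\item For $r\ge0$,
\[\sum_{x=0}^r\sum_{i\ge1}T_{r-x}(j,i)\,s_x\qi{i-x}=s_r\qi{j-r}_+.\]
\item For $k,l\ge1$,
\[\sum_{x=0}^l\sum_{i\ge1}T_{k+l-x}(j,i)\,s_x\qi{i-x}-\sum_{i\ge1}T_k(j,i)\,s_l\qi{i-l}_+=\Theta_j(k,l).\]
\end{enumerate}
\end{lem}

\begin{proof}
In (b) put $r=k+l$. In (a) set aside the term $x=r$, which equals $s_r\qi{j-r}$. Now use $\qi{-d}=-\qi d$ and collect the coefficient of $\qi d$ for $d\ge1$. By Definition~\ref{def:T}, it vanishes unless $r=j+d+2e$ for an integer $e\ge0$. In that case it equals
\[
\sum_x\Phi_{e+1-x}(s_{j-1}s_{x+d-1})\,s_x-\sum_x\Phi_{e+1-x}(s_{j-1}s_{x-1})\,s_{x+d}.
\]
In (a), both sums run over $0\le x\le e$. In (b), the first runs over $0\le x\le\min(l-1,e)$ and the second over $1\le x\le\min(l-d,e)$. By Lemma~\ref{lem:pieri}, for $0\le b\le e$ the terms with $x\le b$ telescope to $R_{e+1-b}(b)$.

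For (b), take $b=\max(0,\min(l-d,e))$. This exhausts the second sum and leaves the expression in Definition~\ref{def:T}.

For (a), take $b=e$. We get $R_1(e)$, which is $s_r$ if $e=0$ and is zero otherwise. So the left side of (a) equals $s_r(\qi{j-r}+\qi{r-j}_+)=s_r\qi{j-r}_+$.
\end{proof}

In the rest of this section and in the next one, the walls may be any subset of $[0,n-1]$. We work with upper triangular matrices indexed by $[0,n]$. A series $f$ of symmetric functions also denotes the matrix with entries $[f]_{q-p}$; this convention respects products. If $\bba(p,q)=(a_1,\dots,a_r)$, put
\begin{gather*}
\pi_{ji}(p,q)=(T_{a_1}\cdots T_{a_r})(j,i),\qquad P_j(p,q)=\sum_{i\ge1}\pi_{ji}(p,q)\,v^{-i},\\
E(p,q)=\kappa_{a_1}\cdots\kappa_{a_r},\qquad
E_0(p,q)=\begin{cases}\kappa_{q-p}&\text{if }r\le1,\\0&\text{if }r\ge2.\end{cases}
\end{gather*}
Empty products are identities, so $P_j(p,p)=v^{-j}$. For $p<q$ we have $(\ov E_0E)(p,q)=[\ov\kappa\kappa]_{a_1}\kappa_{a_2}\cdots\kappa_{a_r}=0$. Hence $\ov E_0E=1$. Define
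\begin{equation}\label{eq:DF}
D_j=\frac{\ov P_j-P_jE_0}{\delta},\qquad F_j=\frac{\ov P_jH(v^{-1})-P_jH(v)}{\delta}.
\end{equation}
We abbreviate $P=P_1$, $D=D_1$ and $F=F_1$. For $i,l\ge1$, we also put
\[
\omega(i,l)=\sum_{x=0}^{\min(i,l)-1}v^{-(i+l-1)+2x},\qquad G_i=\sum_{l\ge1}s_l\,\omega(i,l).
\]
Only negative powers of $v$ occur in $\omega(i,l)$, and $\qi iv^{-l}=\omega(i,l)+\qi{i-l}_+$.

\begin{prop}\label{prop:DF}
Let $j\ge1$.
\begin{enumerate}[label=(\alph*)]
\item We have $D_j(p,p)=\qi j$. If $p<q$, and $l=q-w$ is the last part of $\bba(p,q)$, then
\[
D_j(p,q)=-\sum_{i\ge1}\pi_{ji}(p,w)\,\big[G_i/H(v^{-1})\big]_l\ \in\ v^{-1}\Lambda[v^{-1}].
\]
\item We have $F_j(p,q)=s_{q-p}\qi{j-q+p}_+-L_j(p,q)$. In particular, $F=1-L_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The diagonal entries are clear. Let $\theta_i=\sum_{k\ge0}\sum_{i'\ge1}T_k(i,i')v^{-i'}$. For $p\le m\le q$, the entry $E_0(m,q)$ vanishes unless $m\ge w$. For such $m$ we have $P_j(p,m)=\sum_i\pi_{ji}(p,w)[\theta_i]_{m-w}$. Therefore
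\[
D_j(p,q)=\sum_i\pi_{ji}(p,w)\big[(\ov\theta_i-\theta_i\kappa)/\delta\big]_l .
\]
By Lemma~\ref{lem:sums}(a),
\[
\frac{\ov\theta_iH(v^{-1})-\theta_iH(v)}{\delta}=\sum_{r\ge0}s_r\qi{i-r}_+=\qi iH(v^{-1})-G_i .
\]
Divide by $H(v^{-1})$ and take the component of degree $l\ge1$.

(b) By definition,
\begin{equation}\label{eq:Fsum}
F_j(p,q)=\sum_{m=p}^q\sum_{i\ge1}\pi_{ji}(p,m)\,s_{q-m}\qi{i-(q-m)}.
\end{equation}
We use induction on the number $r$ of parts of $\bba(p,q)$. For $r\le1$ the claim is Lemma~\ref{lem:sums}(a).

Let $r\ge2$, let $k$ and $l$ be the last two parts, and put $w=q-k-l$. Remove the wall $q-l$, so that these two parts merge. The terms of \eqref{eq:Fsum} with $m<q-l$ do not change. Before the removal, the other terms add up to
\[
\sum_{i,i'}\pi_{ji}(p,w)\,T_k(i,i')\,s_l\qi{i'-l}_+
\]
by Lemma~\ref{lem:sums}(a). After the removal, they add up to
\[
\sum_{i,i'}\pi_{ji}(p,w)\sum_{x=0}^lT_{k+l-x}(i,i')\,s_x\qi{i'-x}.
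\]
By Lemma~\ref{lem:sums}(b), the removal therefore increases $F_j(p,q)$ by $\sum_i\pi_{ji}(p,w)\Theta_i(k,l)$. By \eqref{eq:L}, it decreases $L_j(p,q)$ by the same amount.
\end{proof}

\section{\texorpdfstring{$g$}{g}-polynomials of layered cones}\label{sec:local}

Let $j\ge1$ and $\bba(p,q)=(a_1,\dots,a_r)$. Consider the layered cones of types
\[
(j,a_1,\dots,a_r)\quad(\text{for }p<q)\qquad\text{and}\qquad(j,a_1,\dots,a_r,1)\quad(\text{for }p\le q).
\]
Fix a permutation $\gamma_1$ of the first layer. Evaluating $\tilde g$ at $(\gamma_1,\gamma)$ gives a class function of $\gamma\in\fS_{a_1}\times\dots\times\fS_{a_r}$. Let $B_j(p,q)$ and $C_j(p,q)$ be the characteristics of these class functions for the first and the second cone, respectively. Set $B_j(p,p)=0$, and write $B=1+B_1$ and $C=C_1$.

\begin{prop}\label{prop:local}
We have
\[
B=D^{-1},\qquad C=BP,\qquad B_j=(\qi j-D_j)B,\qquad C_j=B_jP+P_j .
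\]
In particular, $B_j$ and $C_j$ do not depend on $\gamma_1$.
\end{prop}

\begin{proof}
We first write \eqref{eq:rec} in matrix form, and then check that the stated matrices solve it. Put $K=(E-E_0)/\delta$ and $Z=(1-KC)^{-1}$. We claim that
\begin{align}
\ov B_j&=B_j+\qi j(E-1)B+\big(C_j+\qi j(E-1)C\big)ZKB,\label{eq:recB}\\
\ov C_j&=\big(C_j+\qi j(E-1)C\big)ZE+\delta\qi jE.\label{eq:recC}
\end{align}

Let the layers of sizes $a_1,\dots,a_r$ occupy the positions $p+1,\dots,q$. A face splits as a product at each contracted tie. Its contribution to \eqref{eq:rec} is thus a product of the following factors.
\begin{itemize}
\item A tie contained in the positions $p+1,\dots,q$ occupies an interval $(m,m']$ with a wall strictly between $m$ and $m'$. It contributes $K(m,m')$.
\item The possibly empty interval $(m,m']$ between two consecutive ties contributes $C(m,m')$. In the first cone, the interval $(m,q]$ after the last tie contributes $B(m,q)$.
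\item If no tie meets the first layer, the part of the cone below the first tie contributes $C_j(p,m)$. In the first cone, the face without ties contributes $B_j(p,q)$.
\item Suppose a tie consists of a nonempty $\gamma_1$-stable subset $J$ of the first layer and an interval $(p,m]$ with $m>p$. The rest of the first layer forms an orthant below it. By \eqref{eq:orthant}, the tie and the orthant together contribute $\qi jE(p,m)$ after summing over $J$.
\end{itemize}
Summing over the number of ties gives \eqref{eq:recB}.

In the second cone, treat the top element as a last tie even when it stands alone. If this tie avoids the first layer, it consists of the top element and a possibly empty interval $(m,q]$, and it contributes $E(m,q)$. The faces in which it meets the first layer contribute $\delta\qi jE(p,q)$ in total, again by \eqref{eq:orthant}. This gives \eqref{eq:recC}.

The $(p,q)$ entries of these equations express $\ov B_j(p,q)-B_j(p,q)$ and $\ov C_j(p,q)-C_j(p,q)$ through entries on shorter intervals. Hence the system has only one solution in which all $B_j$ and $C_j$ have entries in $v^{-1}\Lambda[v^{-1}]$ and the $B_j$ have zero diagonal.

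From now on, let $B,C,B_j,C_j$ denote the matrices in the statement. They satisfy $B=1+B_1$ and $C=C_1$, and by Proposition~\ref{prop:DF}(a) they satisfy the conditions on entries just stated. Put
\[
X_j=B_j-\qi jB=-D_jB,\qquad Y_j=C_j-\qi jC=P_j-D_jC .
\]
Equations \eqref{eq:recB} and \eqref{eq:recC} follow from the four identities
\begin{equation}\label{eq:four}
\begin{aligned}
\ov B&=EB+ECZKB,&\qquad \ov C&=ECZE+\delta E,\\
\ov X_j&=X_j+Y_jZKB,&\ov Y_j&=Y_jZE .
\end{aligned}
\end{equation}

To prove them, apply the bar to the definition of $D_j$ and multiply by $E$ on the right. Since $\ov E_0E=1$ and $\ov\delta=-\delta$, we obtain
\[
\ov P_j=\delta\,\ov D_jE+P_jE,\qquad\text{and hence}\qquad \ov D_jE=D_j-P_jK .
\]
Let $M=(1-CK)^{-1}$, so that $M=1+CZK$, $MC=CZ$ and $KM=ZK$. For $j=1$ we get $\ov DE=D(1-CK)$. Thus $\ov B=EMB$, which is the first identity. Next,
\[
\ov C=\ov B\,\ov P=\delta E+\ov BPE=\delta E+EMCE,
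\]
which is the second. For the last two, we compute
\begin{align*}
\ov X_j&=-(D_j-P_jK)MB=-D_jB+(P_j-D_jC)ZKB=X_j+Y_jZKB,\\
\ov Y_j&=\ov P_j-\ov D_j(\delta E+\ov BPE)=(P_j+\ov X_jP)E=Y_j(1+ZKC)E=Y_jZE .
\end{align*}
This proves \eqref{eq:four}.
\end{proof}

The proposition can be put in a form without subtraction.

\begin{thm}\label{thm:local}
Let $p<q$, and let $l=q-w$ be the last part of $\bba(p,q)$. The normalized equivariant $g$-polynomial of the layered cone of type $(j,\bba(p,q))$ is
\[
B_j(p,q)=s_l\sum_{i\ge1}\omega(i,l)\Big(\pi_{ji}(p,w)+\sum_{p<m\le w}B_j(p,m)\,\pi_{1i}(m,w)\Big).
\]
\end{thm}

\begin{proof}
Denote the expression in parentheses by $\beta_i$. For $w<m\le m'\le q$, Proposition~\ref{prop:DF}(a) gives $D(m,m')=[1/H(v^{-1})]_{m'-m}$, because $G_1=H(v^{-1})-1$. Take the $(p,w+k)$ entry of $B_jD=\qi j-D_j$ for $1\le k\le l$, and apply Proposition~\ref{prop:DF}(a) to the remaining entries of $D$ and $D_j$. This gives
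\[
\sum_{x=1}^kB_j(p,w+x)\big[1/H(v^{-1})\big]_{k-x}=\sum_i\beta_i\big[G_i/H(v^{-1})\big]_k .
\]
This system is unitriangular, and $B_j(p,w+x)=\sum_i\beta_i[G_i]_x$ solves it. Take $x=l$.
\end{proof}

\begin{ex}
The layered cone of type $(1,d,1)$ is the cone over the $d$-cube. From $C=BP$, its equivariant $g$-polynomial has characteristic
\[
s_d+\sum_{k=2}^d\sum_{c=1}^{\lfloor k/2\rfloor}s_{d-k}\,s_{(k-2c+2,\,2^{c-1})}\,t^c .
\]
For $d=4$ the dimensions are $1+11t+2t^2$, in agreement with Gessel's formula. The same expression was obtained by Xie and Zhang \cite{XZ} for the equivariant Kazhdan--Lusztig polynomials of thagomizer matroids. The shapes in the first row of $T_k$ go back to Proudfoot, Wakefield and Young \cite{PWY}, who found them for uniform matroids of corank one.
\end{ex}

\section{\texorpdfstring{$h$}{h}-vectors}\label{sec:global}

We now evaluate \eqref{eq:h}. The stabilizer in $\fS_n$ of a cone permutes each tie freely. A tie on the positions $(p,q]$ therefore contributes $\kappa_{q-p}/\delta$ rather than $K(p,q)$. Put
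\[
K'=(\kappa-E_0)/\delta,\qquad A=(1-CK')^{-1}B,\qquad A_j=B_j+C_jK'A .
\]
The entry $K'(p,q)$ equals $\kappa_{q-p}/\delta$ if a wall lies strictly between $p$ and $q$, and it is zero otherwise. So $A(q,n)$ is the total contribution of all patterns of ties on the positions $(q,n]$, placed above a one-element layer. For $q<n$, the entry $A_j(q,n)$ is the corresponding total above a layer of size $j$ that meets no tie.

\begin{lem}\label{lem:A}
We have $A=H(v^{-1})F^{-1}$ and $A_j=\qi jA-F_jF^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:DF}, $D_j-P_jK'=F_jH(v^{-1})^{-1}$. Proposition~\ref{prop:local} gives $A=(D-PK')^{-1}$, which proves the first formula and shows that $1+PK'A=DA$. Hence
\[
A_j=B_j(1+PK'A)+P_jK'A=(\qi j-D_j+P_jK')A=\qi jA-F_jF^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $w=m_0$, so that $w<n$. Given $\bbc\in\R^n$, list its coordinates in increasing order in the positions $1,\dots,n$. We use Theorem~\ref{thm:LT} to find the cone that contains $\bbc$ in its relative interior. There are three cases.

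\emph{Case 1: $\bbc$ has $q>w$ nonpositive coordinates.} Then $\bbc$ lies in a cone of kind (ii) whose first layer indexes these coordinates. The zero coordinates are tied to the element $0$. If $k$ coordinates are negative, they form an orthant and contribute $s_kv^{-k}$, and the class of $0$ contributes $\kappa_{q-k}$. Since $H(v^{-1})\kappa=H(v)$, these cones contribute $s_qv^qA(q,n)$ for each $q>w$.

In the other two cases, at most $w$ coordinates are nonpositive. Then $\bbc$ lies in a cone of kind (i), and $0$ belongs to no tie.

\emph{Case 2: no tie meets the first layer.} This layer has $w+1$ elements. By Proposition~\ref{prop:local}, the contribution does not depend on how $\fS_w$ permutes it. These cones contribute $s_wA_{w+1}(w,n)$.

\emph{Case 3: the lowest tie occupies $(p,q]$ with $p<w<q$.} Below it, $0$ and $p$ other elements form an orthant. These cones contribute $s_pv^{-p-1}\kappa_{q-p}\,\delta^{-1}A(q,n)$ for each pair $(p,q)$.

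Every pattern listed occurs for some $\bbc$. Different patterns give different orbits of cones, since the layers and ties can be read off from the cone. In particular, Case 1 is the only case in which some $c_i$ with $i\ge1$ is nonpositive on the whole cone. Adding the contributions and applying Lemma~\ref{lem:A}, we obtain
\begin{equation}\label{eq:xi}
\eta_{\pf(\bbu)}=\big(\xi H(v^{-1})F^{-1}\big)(0,n)-s_w\big(F_{w+1}F^{-1}\big)(w,n),
\end{equation}
where $\xi$ is the series with components
\[
[\xi]_q=\begin{cases}0&\text{if }q<w,\\ s_w\qi{w+1}&\text{if }q=w,\\ s_qv^q+\delta^{-1}\sum_{p<w}s_pv^{-p-1}\kappa_{q-p}&\text{if }q>w.\end{cases}
\]

Let $H_{<}(z)=\sum_{p<w}s_pz^p$. The component $[H_<(v^{-1})\kappa]_q$ equals $s_qv^q$ for $q<w$, and it equals $s_w(v^w-v^{-w})$ for $q=w$. Comparing components gives
\[
\xi=H(v)+\delta^{-1}\big(v^{-1}H_<(v^{-1})\kappa-vH_<(v)\big).
\]
Consequently, for $q\ge w$,
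\begin{align}
[\xi H(v^{-1})]_q&=\sum_{p=0}^qs_ps_{q-p}v^{2p-q}+\sum_{p<w}s_ps_{q-p}\qi{q-2p-1}\notag\\
&=\sum_{i=0}^{q-w}s_is_{q-i}\qi{q+1-2i}.\label{eq:xiH}
\end{align}
For the second equality, the symmetry $p\leftrightarrow q-p$ allows us to replace $v^{2p-q}$ by $\qi{2p+1-q}$ in the first sum. The terms with $p<w$ then cancel, and we put $i=q-p$.

By Proposition~\ref{prop:DF}(b), $F_{w+1}(w,q)=s_{q-w}\qi{2w+1-q}_+-L_{w+1}(w,q)$. We claim that
\begin{equation}\label{eq:I}
\sum_{i=0}^{q-w}s_is_{q-i}\qi{q+1-2i}-s_ws_{q-w}\qi{2w+1-q}_+=I(w,q).
\end{equation}
If $q\le2w+1$, the subtraction removes the term $i=q-w$, and what remains is $I(w,q)$. If $q>2w+1$, nothing is subtracted. In that case, pair the indices in $[w+1,q-w]$ by $i\leftrightarrow q+1-i$. A fixed index contributes $0$. A pair with smaller index $i$ contributes
\[
(s_is_{q-i}-s_{i-1}s_{q+1-i})\qi{q+1-2i}=s_{(q-i,i)}\qi{q+1-2i}.
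\]
This proves \eqref{eq:I}.

Substituting into \eqref{eq:xi} gives
\[
\eta_{\pf(\bbu)}=\sum_{q=w}^n\big(I(w,q)+s_wL_{w+1}(w,q)\big)\,F^{-1}(q,n).
\]
The term $q=w$ vanishes. Expanding $F^{-1}=1+L_1+L_1^2+\cdots$ completes the proof.
\end{proof}

\begin{cor}
Write the characteristic of the equivariant toric $h$-polynomial of $\pf(\bbu)$ as $\sum_{i=0}^nf_it^i$. Then $f_i=f_{n-i}$, and $f_i-f_{i-1}$ is Schur positive for $0\le i\le n/2$, where $f_{-1}=0$.
\end{cor}

\begin{proof}
For $a,b\ge1$ we have $\qi a\qi b=\qi{a+b-1}+\qi{a+b-3}+\dots+\qi{|a-b|+1}$. So Theorem~\ref{thm:main} expresses $\eta_{\pf(\bbu)}$ as a Schur positive combination of the $\qi{n+1-2i}$ with $i\le n/2$. The coefficient of $\qi{n+1-2i}$ is $f_i-f_{i-1}$.
\end{proof}

On the level of dimensions, this corollary also follows from the hard Lefschetz theorem \cite{Stanley}. We next specialize to the polytopes of \cite[Theorem 6.6]{LT}, for which we obtain a single formula valid for all $m_0$.

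\begin{cor}\label{cor:simple}
Suppose that $\ell\ge2$ and $m_1=\dots=m_{\ell-1}=1$. Then $h_{\pf(\bbu)}(t)$ equals
\[
\sum\binom{n}{q_1,\,q_2-q_1,\dots,q_r-q_{r-1}}\sum_{i=0}^{q_1-m_0-1}\binom{q_1}{i}\frac{t^i-t^{q_1+1-i}}{1-t}\ \prod_{k=2}^r\frac{t-t^{q_k-q_{k-1}}}{1-t},
\]
where the outer sum is over the chains $m_0<q_1<\dots<q_r=n$ with $q_k<n-m_\ell$ for all $k<r$.
\end{cor}

\begin{proof}
We have $T_1=0$, so Lemma~\ref{lem:sums} gives $\Theta_j(1,l)=s_{l+1}\qi{l+1-j}_+$. Hence $L_j(p,q)=s_{q-p}\qi{q-p-j}_+$ for $m_0\le p<n-m_\ell$, while $L_j(p,q)=0$ for $p\ge n-m_\ell$. By \eqref{eq:I}, the first factor in Theorem~\ref{thm:main} becomes $\sum_{i<q_1-m_0}s_is_{q_1-i}\qi{q_1+1-2i}$. Multiply by $v^n$ and take dimensions.
\end{proof}

\section{Connection to weight polytopes}\label{sec:perm}

Let $\bbu\in\R^n$ be nondecreasing and not constant, and let $\Pi(\bbu)$ be the convex hull of its permutations. In this section the walls are the indices $i\in[n-1]$ with $u_i<u_{i+1}$, and $L_j$ is defined from them by \eqref{eq:L}. The toric variety of $\Pi(\bbu)$ is the closure of a generic torus orbit in the corresponding partial flag variety.

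\begin{thm}\label{thm:perm}
Let $w$ be the smallest wall, and put
\[
I'(w,q)=\sum_{0\le i<\min(w,\,q-w)}s_is_{q-i}\qi{q-2i}.
\]
Then
\[
\eta_{\Pi(\bbu)}=\sum_{w<q_1<\dots<q_r=n}\Big(I'(w,q_1)+s_wL_w(w,q_1)\Big)\,L_1(q_1,q_2)\cdots L_1(q_{r-1},q_r).
\]
\end{thm}

\begin{proof}
By the rearrangement inequality, the maximal cones of the normal fan in $\R^n/\R\one$ are the layered cones of type $\bba(0,n)$. The cones of the fan are thus those of Cases 2 and 3 in the proof of Theorem~\ref{thm:main}, with the element $0$ deleted. Hence
\begin{align*}
\eta_{\Pi(\bbu)}&=s_wA_w(w,n)+\sum_{p<w<q}s_pv^{-p}\kappa_{q-p}\,\delta^{-1}A(q,n)\\
&=\big(\xi'H(v^{-1})F^{-1}\big)(0,n)-s_w\big(F_wF^{-1}\big)(w,n),
\end{align*}
where $\xi'=\delta^{-1}\big(H_<(v^{-1})\kappa-H_<(v)\big)$. Here we used Lemma~\ref{lem:A}, together with $[\xi']_q=0$ for $q<w$ and $[\xi']_w=s_w\qi w$.

For $q\ge w$, Proposition~\ref{prop:DF}(b) gives
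\[
[\xi'H(v^{-1})]_q-s_wF_w(w,q)=\sum_{i<w}s_is_{q-i}\qi{q-2i}-s_ws_{q-w}\qi{2w-q}_++s_wL_w(w,q).
\]
If $q\ge2w$, the first two terms on the right give $I'(w,q)$ directly. If $q<2w$, the summands with $q-w<i<w$ cancel under $i\leftrightarrow q-i$, and the summand $i=q-w$ cancels the subtracted term. Again $I'(w,q)$ remains. The expression vanishes for $q=w$, and expanding $F^{-1}$ finishes the proof.
\end{proof}

\begin{ex}
If $w$ is the only wall, then $\Pi(\bbu)$ is a hypersimplex up to scaling and translation, and every $L_j(p,q)$ with $p\ge w$ vanishes. We obtain
\[
h_{\Pi(\bbu)}(t)=\sum_{i<\min(w,\,n-w)}\binom ni\,(t^i+t^{i+1}+\dots+t^{n-1-i}),
\]
which is the formula of \cite{Jojic,WY}. If every $i\in[n-1]$ is a wall, then $L_1(p,q)=s_{q-p}\qi{q-p-1}$ for $p<q$, and we recover the character of the permutohedral variety \cite{Procesi,Stembridge}.

For an example in neither family, take $\bbu=(0,0,1,1,1,2)$. Then
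\[
\eta_{\Pi(\bbu)}=s_6\qi6+(s_1s_5+s_2s_4+s_3^2)\qi4+(s_2s_4+s_3^2+s_1s_2s_3)\qi2,
\]
and $h_{\Pi(\bbu)}(t)=1+42t+137t^2+137t^3+42t^4+t^5$.
\end{ex}

\end{document}
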